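\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\g}{\gamma}
\newcommand{\fr}[1]{\langle #1\rangle}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
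\DeclareMathOperator{\Jac}{Jac}

\title{Zero-cycles on quotients of Fermat varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiammengo and L\"uders conjecture that a diagonal quotient of a product of Fermat
hypersurfaces of degree $d$ has a decomposition of the diagonal with coefficients in
$\Zz[1/d]$, as soon as it carries no holomorphic forms. We prove this in every dimension
when $\varphi(d)\leq 8$, and when $d=22$. The method is to compute a group of invertible
Chow motives with coefficients localized at a prime. In these degrees its elements are
determined by their Hodge types. In the other degrees the conjecture remains open.
Assuming the Hodge conjecture for abelian varieties of CM type, we show that it holds up
to a factor depending only on $d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

It has been known since Mumford that holomorphic forms force a variety to have many
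zero-cycles. Bloch's conjecture and its generalizations assert the converse, with rational
coefficients. With integral coefficients, and over the function field of the variety
itself, the converse fails. The failure is measured by the torsion order, one of the main
obstructions to stable rationality. Even when this number is known to be finite, it is
usually difficult to say which primes divide it.

Fiammengo and L\"uders \cite{FL} propose an answer for quotients of products of Fermat
hypersurfaces: only the primes dividing the degree should occur. They verify this for a
certain quotient of a product of two Fermat surfaces of degree $9$. That verification is a
principal step in their construction of a rationally connected variety that has a
decomposition of the diagonal but is not $\Aa^1$-connected.

We do not settle their conjecture in all degrees. We prove it for a list of degrees that
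includes every $d\leq 10$, with no restriction on the number of factors, on their
dimensions, or on the group.

\subsection{The setting}
Varieties are over $\Cc$. Let $F_{d,n}\subset\Pp^{n+1}$ be the hypersurface
$x_1^d+\dots+x_{n+2}^d=0$. The group $G_{d,n}=\mu_d^{n+2}/\mu_d$ acts on it diagonally.
We consider
\begin{equation}\label{setting}
X=\prod_{j=1}^m F_{d,n_j},\qquad G=\prod_{j=1}^m G_{d,n_j},\qquad H\leq G,
\end{equation}
where $d\geq 2$ and $n_j\geq 1$. Let $X_H$ be a smooth projective model of $X/H$.

Let $Y$ be a smooth projective variety with function field $K$, and let
$\delta\in\CH_0(Y_K)$ be the class of the generic point. For a subring $R$ of $\Qq$, the
\emph{torsion order} $\Tor^R(Y)$ is the order of $\delta$ in the cokernel of
$\CH_0(Y)\otimes R\to\CH_0(Y_K)\otimes R$. It equals $1$ precisely when $Y$ has a
decomposition of the diagonal with coefficients in $R$.

\begin{conj}[{\cite[Conjecture 1.8]{FL}}]\label{conj}
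$H^i(X_H,\Oo)=0$ for all $i\geq 1$ if and only if $\Tor^{\Zz[1/d]}(X_H)=1$.
\end{conj}

By Bloch and Srinivas \cite{BS}, a variety of finite torsion order has no holomorphic
forms of positive degree. So only the forward implication is in question.

\subsection{Small degrees}
Let $\varphi$ be Euler's function.

\begin{thm}\label{main}
Conjecture \ref{conj} is true if $\varphi(d)\leq 8$ or $d=22$; that is, for
\[ d\leq 10\qquad\text{and}\qquad d=12,\,14,\,15,\,16,\,18,\,20,\,22,\,24,\,30. \]
For $d=11$ it is true with $\Zz[1/22]$ in place of $\Zz[1/11]$.
\end{thm}

We do not assume that $X_H$ is uniruled. The theorem comes from a statement about motives.
Fix a prime $\ell\nmid d$. With coefficients in $\Zz_{(\ell)}[\mu_d]$, the Chow motive of
$X$ is a sum of invertible objects, which multiply in the manner of Jacobi sums. In the
degrees listed, we show that these objects are determined up to isomorphism by their
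Hodge types (Proposition \ref{structure}). The same fact yields:

\begin{thm}\label{hodge}
Assume $\varphi(d)\leq 8$ or $d=22$. Then every Hodge class in $H^{2p}(X,\Zz[1/d])$ is a
$\Zz[1/d]$-linear combination of classes of subvarieties.
\end{thm}

\subsection{Arbitrary degree}
For general $d$ we have only a conditional result. Its content is the uniformity of the
bound.

\begin{thm}\label{uniform}
Assume the Hodge conjecture for abelian varieties of CM type. For each $d$ there exists an
integer $N(d)\geq 1$ with the following property. For all $m$, $n_j$ and $H$, if
$H^i(X_H,\Oo)=0$ for all $i\geq1$, then $\Tor^{\Zz[1/d]}(X_H)$ divides $N(d)$.
\end{thm}

The hypothesis is used as a theorem in the recent preprint \cite{OAI}. We keep it explicit
here. It plays no role in Theorems \ref{main} and \ref{hodge}.

\subsection{Earlier work}
Studying zero-cycles on a quotient one character at a time is the method of Inose and
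Mizukami \cite{IM}, adapted to torsion orders in \cite{FL}. Lemma \ref{merge} below is the
inductive structure of Shioda and Katsura \cite{SK}. Its interpretation by motivic Gauss
sums goes back to Anderson \cite{An}; for Chow motives with rational coefficients, see
Otsubo and Yamazaki \cite{OY}. We give a proof by cutting and pasting, in order to control
the denominators.

With rational coefficients, Theorem \ref{hodge} belongs to Shioda's circle of results
\cite{Sh}. Schoen \cite{Sc} studied the generalized Hodge conjecture through Fermat
varieties. The device of writing an effective Hodge type as a sum of CM types is the one
by which Hazama \cite{Ha} and Abdulali \cite{Ab} reduce the generalized Hodge conjecture
for CM abelian varieties to the usual one. The additional work here is to obtain
isomorphisms of Chow motives at every prime $\ell\nmid d$. For this we derive all
necessary relations from cutting and pasting, and from divisors on products of two curves.

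\subsection{Plan of the paper}
In \S\ref{motives} we collect the facts about motives that will be used. The group of
Fermat motives is constructed in \S\ref{fermat}. In \S\ref{types} we compare it with the
group of Hodge types, and isolate two numerical conditions on the degree. These are
verified in \S\ref{small}. The three theorems are deduced in \S\ref{cycles}, which ends
with the first case that we leave open.

\section{Motives with a group action}\label{motives}

Fix an integer $D\geq 3$ and a prime $\ell\nmid D$. Put
\[ \zeta=e^{2\pi i/D},\qquad E=\Qq(\zeta),\qquad \Lambda=\Zz_{(\ell)}[\zeta]. \]
The ring $\Lambda$ is a semilocal Dedekind domain, hence principal. It is free over
$\Zz_{(\ell)}$. If $\xi\in\mu_D$ and $\xi\neq1$, then $1-\xi$ is a unit of $\Lambda$.

\subsection{Cutting and pasting}
We work in Voevodsky's category of motives over $\Cc$ with coefficients in $\Lambda$, and
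use the following facts from \cite[\S\S 2.1, 4.1--4.3]{V}.

\begin{enumerate}
\item A separated scheme $Y$ of finite type has a motive with compact supports $M^c(Y)$.
It is represented by a complex of sheaves, covariant for proper maps and contravariant for
\'etale maps. We have $M^c(Y\times Y')=M^c(Y)\otimes M^c(Y')$, and $\LL=M^c(\Aa^1)$ is
invertible.
\item For $Z\subseteq Y$ closed, the natural maps
$M^c(Z)\to M^c(Y)\to M^c(Y\setminus Z)$ form a distinguished triangle.
\item For $Y$ smooth and projective write $M(Y)=M^c(Y)$. This embeds the tensor category
of covariant Chow motives with coefficients in $\Lambda$ as a full subcategory, and $\LL$
is the Lefschetz motive.
\end{enumerate}

Let $G$ be a finite abelian group killed by $D$, acting on $Y$, and let
$\chi:G\to\mu_D$ be a character. Write $M^c(Y)^\chi$ for the image of the idempotent
$e_\chi=|G|^{-1}\sum_g\chi(g)^{-1}g$. Since $G$ acts on the complexes themselves, (2)
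holds for $\chi$-parts when $Z$ is $G$-stable. We call $Y$ \emph{negligible} if
$M^c(Y)^\chi=0$. Thus removing a negligible open or closed $G$-stable subset does not
change the $\chi$-part.

Suppose $N\leq G$ acts faithfully, $\chi$ is trivial on $N$, and $\pi:Y\to Y/N$ is either
an \'etale torsor or a map of smooth projective varieties. The identities
$\pi_*\pi^*=|N|$ and $\pi^*\pi_*=\sum_{g\in N}g$ give
\begin{equation}\label{quotient}
M^c(Y)^\chi\simeq M^c(Y/N)^\chi .
\end{equation}

\begin{lem}\label{negligible}
Let $g\in G$ with $\chi(g)\neq1$. Then $Y$ is negligible in each of the following cases.
\begin{enumerate}
\item $g$ acts trivially on $Y$.
\item $Y=\Pp^n$.
\item $Y=\Gm\times Y'$, and $g$ acts by a translation on $\Gm$ and trivially on $Y'$.
\end{enumerate}
\end{lem}

\begin{proof}
On the $\chi$-part, $1-g$ acts as the unit $1-\chi(g)$. In cases (1) and (2) it also acts
as zero; for (2), note that the graph of an automorphism of $\Pp^n$ is rationally
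equivalent to the diagonal.

In case (3), let $\psi$ be the restriction of $\chi$ to the group generated by $g$. Then
$M^c(Y)^\chi$ is a summand of $M^c(\Gm)^\psi\otimes M^c(Y')$. The first factor vanishes,
by cases (1) and (2) applied to $\{0,\infty\}\subset\Pp^1$.
\end{proof}

\subsection{Divisible motives}
Call a Chow motive \emph{effective} if it is a summand of $M(Y)$ for some smooth
projective $Y$, and \emph{divisible} if it is a summand of some $\LL\otimes M(Y)$. The
tensor product of a divisible motive with an effective one is divisible.

For a field $K\supseteq\Cc$, the groups $\CH_0(Y_K)\otimes\Lambda$ extend to a
$\Lambda$-linear functor $P\mapsto\CH_0(P_K)$ on Chow motives. Its value on
$\LL\otimes M(Y)$ is $\CH_{-1}(Y_K)\otimes\Lambda=0$. So it vanishes on divisible motives.

\subsection{Curves}

\begin{lem}\label{curves}
Let $G$ act on a smooth projective connected curve $C$, and let $\chi,\chi'$ be nontrivial
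characters. The action on homology identifies the morphisms $M(C)^\chi\to M(C)^{\chi'}$
with the $\Lambda$-linear morphisms of Hodge structures
$H_1(C,\Lambda)^\chi\to H_1(C,\Lambda)^{\chi'}$.
\end{lem}

\begin{proof}
We have $\End M(C)=\Pic(C\times C)\otimes\Lambda$, and an exact sequence
\[ \Pic(C)\oplus\Pic(C)\to\Pic(C\times C)\to\End(\Jac C)\to0 . \]
A class $z$ pulled back from one factor is invariant under $G$ acting on the other factor,
so $e_{\chi'}ze_\chi=0$. Hence the group of morphisms in question is
$e_{\chi'}(\End(\Jac C)\otimes\Lambda)e_\chi$. Now $\End(\Jac C)$ is the endomorphism ring
of the Hodge structure $H_1(C,\Zz)$. As $\Lambda$ is free over $\Zz_{(\ell)}$, tensoring
with $\Lambda$ gives the ring of $\Lambda$-linear endomorphisms of the Hodge structure
$H_1(C,\Lambda)$.
\end{proof}

\section{The group of Fermat motives}\label{fermat}

The characters of $G_{D,r-2}$ are the sequences $\ba=(a_1,\dots,a_r)$ in $\Zz/D$ with sum
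zero, acting by $(\xi_i)\mapsto\prod\xi_i^{a_i}$. Call $\ba$ \emph{admissible} if
$r\geq 2$ and no $a_i$ is zero. In this case put
\[ M(\ba)=M(F_{D,r-2})^{\ba}. \]
Up to isomorphism this does not depend on the order of the $a_i$. Since $F_{D,0}$ is a
torsor under $G_{D,0}$, the motive $M(a,-a)$ is the unit object. For $r=3$ we write
$J(a,b,c)$ for $M(a,b,c)$, and speak of a \emph{curve motive}.

\begin{lem}\label{inadmissible}
Let $n\geq1$. The part of $M(F_{D,n})$ belonging to the trivial character is
$M(\Pp^n)=\bigoplus_{i=0}^n\LL^i$. The part belonging to a nontrivial, inadmissible
character is zero.
\end{lem}

\begin{proof}
The quotient of $F_{D,n}$ by $G_{D,n}$ is $\Pp^n$. So is its quotient by the copy of
$\mu_D$ acting on $x_i$ alone. Apply \eqref{quotient} to the first quotient. If $a_i=0$
and $\ba\neq 0$, apply \eqref{quotient} and Lemma \ref{negligible}(2) to the second.
\end{proof}

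\begin{lem}\label{merge}
Let $\ba=(a_1,\dots,a_r)$ be admissible, $r\geq3$.
\begin{enumerate}
\item If $a_1+a_2\neq0$, then
$M(\ba)\simeq J(a_1,a_2,-a_1-a_2)\otimes M(a_1+a_2,a_3,\dots,a_r)$.
\item If $a_1+a_2=0$, then $r\geq4$ and $M(\ba)\simeq\LL\otimes M(a_3,\dots,a_r)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $r=3$ then $a_1+a_2\neq0$, and (1) is trivial. Assume $r\geq4$.

For any admissible character, the coordinate hyperplanes can be removed one at a time, by
Lemma \ref{negligible}(1). Set $x_r=1$. Let $T=\Gm^{r-3}$ have coordinates
$x_3,\dots,x_{r-1}$, and let $f=x_3^D+\dots+x_{r-1}^D+1$. Then $M(\ba)=M^c(V)^\chi$, where
\[ V=\{x_1^D+x_2^D+f=0\}\subset\Gm^2\times T \]
and $\chi$ is the character $(a_1,\dots,a_{r-1})$ of $\mu_D^{r-1}$. Put $s=x_2/x_1$ and
$g=(\zeta,\zeta,1,\dots,1)$.

(1) Let $Z\subset V$ be given by $x_1^D+x_2^D=0$. In the coordinates $x_1,s$ we have
\[ Z=\Gm\times\{s^D=-1\}\times\{f=0\}. \]
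The element $g$ translates the first factor and fixes the others, and $\chi(g)\neq1$. So
$Z$ is negligible. Now let
\[ V_1=\{y_1^D+y_2^D=1\}\subset\Gm^2,\qquad V_2=\{z^D+f=0\}\subset\Gm\times T . \]
The formulas $x_1=y_1z$, $x_2=y_2z$ make $V_1\times V_2$ a $\mu_D$-torsor over
$V\setminus Z$. The character $\chi$ pulls back to $(a_1,a_2)$ on the first factor, and to
$(a_1+a_2,a_3,\dots,a_{r-1})$ on the second. After multiplying $y_1,y_2$ by a $D$-th root
of $-1$, both $V_1$ and $V_2$ are Fermat hypersurfaces with the coordinate hyperplanes
removed. We conclude by \eqref{quotient}.

(2) Here $\chi(g)=1$, and $g$ generates a group acting freely. With $u=x_1^D$, the
quotient of $V$ by this group is
\[ Y=\{u(1+s^D)+f=0\}\subset\Gm^2\times T . \]
The remaining group fixes $u$, and acts on $s,x_3,\dots,x_{r-1}$. The character becomes
$(a_2,a_3,\dots,a_{r-1})$. Define $Y'$ by the same equation, allowing $u\in\Aa^1$. Then
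$Y'\setminus Y=\Gm\times\{f=0\}$ is negligible, because $a_2\neq0$. The open subset
$s^D\neq-1$ of $Y'$ is isomorphic to $\{s\in\Gm:s^D\neq-1\}\times T$. It is negligible
too, because $a_3\neq0$. What is left of $Y'$ is
\[ \Aa^1\times\{s^D=-1\}\times\{f=0\}. \]
The three factors contribute $\LL$, the unit object, and $M(a_3,\dots,a_r)$.
\end{proof}

Put $\Gamma(\ba)=\LL\otimes M(\ba)$, and write $\ba*\bb$ for the concatenation of two
sequences.

\begin{cor}\label{product}
Let $\ba,\bb$ be admissible.
\begin{enumerate}
\item $M(\ba)$ is a tensor product of curve motives and of copies of $\LL$.
\item $\Gamma(\ba*\bb)\simeq\Gamma(\ba)\otimes\Gamma(\bb)$.
\item If $\ba$ has length $r$, then $\Gamma(\ba)\otimes\Gamma(-\ba)\simeq\LL^r$. In
particular $M(\ba)$ is invertible.
\end{enumerate}
\end{cor}

\begin{proof}
(1) follows from Lemma \ref{merge} by induction. For (2), use induction on the length of
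$\ba$. Length two is Lemma \ref{merge}(2). For greater length, apply Lemma \ref{merge} to
the first two entries of $\ba$ and of $\ba*\bb$. The same factor splits off on both sides,
and $\ba$ is replaced by a shorter admissible sequence. For (3), rearrange $\ba*(-\ba)$
into $r$ pairs $(a_i,-a_i)$, and use (2).
\end{proof}

Let $\widetilde A$ be the free abelian group on symbols $[a]$, for $0\neq a\in\Zz/D$. Let
$A$ be the kernel of the map $\widetilde A\to\Zz/D$, $[a]\mapsto a$. Admissible sequences,
up to order, are the nonzero elements of $A$ with nonnegative coefficients. Any element of
$A$ is a difference of two of these, as one sees by adding multiples of the elements
$[a]+[-a]$. So by Corollary \ref{product}, $\Gamma$ extends to a homomorphism from $A$ to
the group of isomorphism classes of invertible Chow motives.

\begin{defn}
The \emph{group of Fermat motives} $\PP$ is the image of this homomorphism. It contains
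$\LL$ and all the $M(\ba)$.
\end{defn}

\section{Hodge types}\label{types}

Let $W$ be the group of functions $w:(\Zz/D)^*\to\Zz$ such that $w(t)+w(-t)$ is constant.
It is free of rank $\varphi(D)/2+1$. A \emph{CM type} is an element $w$ with values in
$\{0,1\}$ and with $w(t)+w(-t)=1$.

\begin{lem}\label{sum}
Every $w\in W$ with $w\geq0$ is a sum of CM types. The CM types generate $W$.
\end{lem}

\begin{proof}
Say $w(t)+w(-t)=k$. Choose one element $t$ from each pair $\{t,-t\}$. For $1\leq i\leq k$
let $w_i(t)$ be $1$ if $w(t)\geq i$ and $0$ otherwise, and let $w_i(-t)=1-w_i(t)$. Then
$w=\sum w_i$. Any element of $W$ becomes nonnegative upon adding a constant, so the second
statement follows.
\end{proof}

\subsection{The type of a Fermat motive}
Let $P\in\PP$. Since $P$ is invertible, its cohomology with coefficients in $E$ is a line
over $E$. For $t\in(\Zz/D)^*$, extend scalars along the embedding $E\to\Cc$ with
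$\zeta\mapsto\zeta^t$. The resulting complex line has some Hodge type $(p,q)$. Put
$w(P)(t)=q$. This defines a homomorphism
\[ w:\PP\to W,\qquad w(\LL)=1 . \]
For $P=M(\ba)$, the line in question is the eigenspace of the character $t\ba$ in the
complex cohomology of the Fermat hypersurface.

The holomorphic forms on $F_{D,1}$ have as a basis the residues of
\[ \frac{x^{a-1}y^{b-1}z^{c-1}\,(x\,dy\wedge dz-y\,dx\wedge dz+z\,dx\wedge dy)}
        {x^D+y^D+z^D}, \]
where $a,b,c$ are positive integers with sum $D$. This form has character $(a,b,c)$.
Writing $\fr{x}$ for the fractional part of $x$, we obtain
\begin{equation}\label{curvetype}
w(J(a,b,c))(t)=\fr{ta/D}+\fr{tb/D}+\fr{tc/D}-1 .
\end{equation}
This is a CM type. By Lemma \ref{merge} and induction,
\begin{equation}\label{type}
w(M(\ba))(t)=\sum_i\fr{ta_i/D}-1 .
\end{equation}

\begin{lem}\label{sametype}
Two curve motives with the same type are isomorphic.
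\end{lem}

\begin{proof}
Their homology groups are free $\Lambda$-modules of rank one. Choose a $\Lambda$-linear
isomorphism between them. After tensoring with $\Cc$ over $\Zz$, it becomes a sum of
isomorphisms of lines, indexed by $t\in(\Zz/D)^*$. Corresponding lines have the same Hodge
type. So the map is an isomorphism of Hodge structures. By Lemma \ref{curves}, it and its
inverse come from mutually inverse morphisms of motives.
\end{proof}

\subsection{Relations from divisors}
An admissible sequence $(a,b,c,e)$ is a \emph{Hodge quadruple} if
\[ \fr{ta/D}+\fr{tb/D}+\fr{tc/D}+\fr{te/D}=2\qquad\text{for all }t\in(\Zz/D)^* . \]
It suffices to check this for one element of each pair $\{t,-t\}$.

\begin{cor}\label{quadruple}
If $(a,b,c,e)$ is a Hodge quadruple, then $\Gamma(a,b,c,e)\simeq\LL^2$.
\end{cor}

\begin{proof}
If $a+b=0$, this is Lemma \ref{merge}(2). Otherwise $M(a,b,c,e)\simeq J\otimes J'$, where
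$J=J(a,b,-a-b)$ and $J'=J(a+b,c,e)$. By \eqref{type}, $w(J)+w(J')=1$. Let
$\bar J=J(-a,-b,a+b)$. By Corollary \ref{product}(3), $J\otimes\bar J\simeq\LL$. Thus $J'$
and $\bar J$ have the same type, so they are isomorphic, and $M(a,b,c,e)\simeq\LL$.
\end{proof}

Let $U_D$ be the abelian group with generators $\g_a$, $0\neq a\in\Zz/D$, and the
following relations:
\begin{itemize}
\item $\g_{-a}=-\g_a$;
\item $\g_{D/2}=0$, if $D$ is even;
\item $\g_a+\g_b+\g_c+\g_e=0$, for every Hodge quadruple $(a,b,c,e)$.
\end{itemize}

\begin{defn}
$D$ is \emph{good} if:
\begin{enumerate}
\item[(A)] $U_D$ can be generated by $\varphi(D)/2$ elements;
\item[(B)] every CM type is of the form \eqref{curvetype}, for some admissible triple.
\end{enumerate}
\end{defn}

Neither condition involves $\ell$.

\begin{prop}\label{structure}
Let $D$ be good. Then $w:\PP\to W$ is an isomorphism. If $P\in\PP$ and $w(P)\geq c$ for an
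integer $c$, then $P$ is the tensor product of $\LL^c$ with finitely many curve motives.
In particular, $P$ is divisible if $w(P)\geq1$.
\end{prop}

\begin{proof}
Let $\lambda=[1]+[-1]$. Let $R\leq A$ be generated by the elements $[a]+[-a]-\lambda$, and
by the elements $[a]+[b]+[c]+[e]-2\lambda$ for Hodge quadruples $(a,b,c,e)$. By Corollary
\ref{quadruple}, $\Gamma$ is trivial on $R$. So $\PP$ is a quotient of $A/R$, a subgroup
of $\widetilde A/R$.

Now $U_D$ is the quotient of $\widetilde A/R$ by a cyclic subgroup. This subgroup is
generated by $\lambda$ if $D$ is odd. It is generated by $[D/2]$ if $D$ is even, since
$2[D/2]\equiv\lambda$ modulo $R$. By (A), the group $\widetilde A/R$ can be generated by
$\varphi(D)/2+1$ elements. The same then holds for its subquotient $\PP$.

By (B) and Lemma \ref{sum}, $w$ maps $\PP$ onto $W$, which is free of rank
$\varphi(D)/2+1$. A surjective endomorphism of $\Zz^k$ is injective, so $w$ is an
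isomorphism.

If $w(P)\geq c$, write $w(P)-c$ as a sum of CM types $w(J_1),\dots,w(J_k)$. Then $P$ and
$\LL^c\otimes J_1\otimes\dots\otimes J_k$ have the same type, hence are isomorphic.
\end{proof}

\section{Small degrees}\label{small}

\begin{prop}\label{good}
The integers $5,7,9,14,15,16,18,20,22,24,30$ are good.
\end{prop}

We check the two conditions in turn.

\subsection{Generators}
From the identity $\sum_{j=0}^{k-1}\fr{x+j/k}=\fr{kx}+(k-1)/2$ one sees that
\[ (a,\ a+D/2,\ D/2,\ -2a)\qquad\text{and}\qquad(a,\ a+D/3,\ a+2D/3,\ -3a) \]
are Hodge quadruples, whenever they are defined and admissible. So in $U_D$ we have
\begin{align}
\g_{2a}&=\g_a+\g_{a+D/2} &&(2\mid D,\ 2a\neq0),\label{dup}\\
\g_{3a}&=\g_a+\g_{a+D/3}+\g_{a+2D/3} &&(3\mid D,\ 3a\neq0).\label{trip}
\end{align}
We also need three exceptional Hodge quadruples, of the kind studied in \cite{MN} and
\cite{AS}. Each is shown below with its multiples by the indicated units. In every case
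the entries add up to $2D$.
\[
\begin{array}{lll}
D=12, & t=1,5: & (1,4,9,10),\ (5,8,9,2);\\
D=15, & t=1,2,4,7: & (1,7,10,12),\ (2,14,5,9),\ (4,13,10,3),\ (7,4,10,9);\\
D=20, & t=1,3,7,9: & (1,4,17,18),\ (3,12,11,14),\ (7,8,19,6),\ (9,16,13,2).
\end{array}
\]
Doubling the entries of a Hodge quadruple for $D$ gives one for $2D$.

The group $U_D$ is generated by the $\g_a$ with $0<a<D/2$. This proves (A) when $D$ is an
odd prime. In the remaining cases we eliminate generators as follows.

\smallskip\noindent
\textbf{Case} $D=9$. By \eqref{trip}, $\g_3=\g_1+\g_4-\g_2$. So $\g_1,\g_2,\g_4$ generate.

\smallskip\noindent
\textbf{Case} $D=15$. Relation \eqref{trip} for $a=2,1$ and the exceptional quadruple give
\[ \g_6=\g_2+\g_7-\g_3,\qquad \g_4=\g_1+\g_6-\g_3,\qquad \g_5=\g_1+\g_7-\g_3 . \]
So $\g_1,\g_2,\g_3,\g_7$ generate.

\smallskip\noindent
\textbf{Case} $D=16$. By \eqref{dup}, $\g_2=\g_1-\g_7$, $\g_6=\g_3-\g_5$ and
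$\g_4=\g_2-\g_6$. So $\g_1,\g_3,\g_5,\g_7$ generate.

\smallskip\noindent
\textbf{Case} $D=20$. By \eqref{dup}, $\g_2=\g_1-\g_9$. The exceptional quadruple gives
$\g_4=\g_2+\g_3-\g_1$. Then \eqref{dup} for $a=2,4,3$ gives
\[ \g_8=\g_2-\g_4,\qquad \g_6=\g_4-\g_8,\qquad \g_7=\g_3-\g_6 . \]
So $\g_1,\g_3,\g_5,\g_9$ generate.

\smallskip\noindent
\textbf{Case} $D=24$. By \eqref{trip} for $a=1,3$ we have $\g_7=\g_1+\g_9-\g_3$ and
$\g_5=\g_3+\g_{11}-\g_9$. By \eqref{dup},
\[ \g_2=\g_1-\g_{11},\qquad \g_6=\g_3-\g_9,\qquad \g_{10}=\g_5-\g_7,\qquad
   \g_4=\g_2-\g_{10} . \]
The quadruple $(2,8,18,20)$ gives $\g_8=\g_4+\g_6-\g_2$. So $\g_1,\g_3,\g_9,\g_{11}$
generate.

\smallskip\noindent
\textbf{Case} $D=2k$, with $k=7,9,11,15$. The map $\g_a\mapsto\g_{2a}$ is a homomorphism
$U_k\to U_{2k}$. Every odd residue other than $k$ has the form $a+k$, with $a$ even and
nonzero. So by \eqref{dup} this homomorphism is surjective. As $\varphi(2k)=\varphi(k)$,
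condition (A) for $2k$ follows from (A) for $k$.

\subsection{CM types}
A CM type is determined by its set of zeroes $S\subset(\Zz/D)^*$. For $J(a,b,c)$, this is
the set of $t$ such that the least positive residues of $ta,tb,tc$ add up to $D$. The
group $(\Zz/D)^*$ acts on the $2^{\varphi(D)/2}$ CM types, and preserves the collection of
types of curve motives. It thus suffices to find one triple for each orbit.

In the table below $1\in S$, so the stabilizer of $S$ is $\{t\in S:tS=S\}$. The size of
the orbit is read off from this.
\[
\begin{array}{c|l|l|c}
D & (a,b,c) & S & \text{size of orbit}\\ \hline
5 & (1,1,3) & \{1,2\} & 4\\ \hline
7 & (1,1,5) & \{1,2,3\} & 6\\
  & (1,2,4) & \{1,2,4\} & 2\\ \hline
9 & (1,1,7) & \{1,2,4\} & 6\\
  & (3,3,3) & \{1,4,7\} & 2\\ \hline
15 & (1,1,13) & \{1,2,4,7\} & 8\\
   & (3,3,9) & \{1,2,7,11\} & 4\\
   & (1,2,12) & \{1,2,4,8\} & 2\\
   & (5,5,5) & \{1,4,7,13\} & 2\\ \hline
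16 & (1,2,13) & \{1,3,5,9\} & 8\\
   & (1,1,14) & \{1,3,5,7\} & 4\\
   & (2,2,12) & \{1,3,9,11\} & 2\\
   & (4,4,8) & \{1,5,9,13\} & 2\\ \hline
20 & (1,4,15) & \{1,3,7,11\} & 8\\
   & (4,4,12) & \{1,7,11,17\} & 4\\
   & (1,1,18) & \{1,3,7,9\} & 2\\
   & (5,5,10) & \{1,9,13,17\} & 2\\ \hline
22 & (1,7,14) & \{1,5,7,13,19\} & 10\\
   & (1,1,20) & \{1,3,5,7,9\} & 10\\
   & (2,4,16) & \{1,3,7,13,17\} & 10\\
   & (1,3,18) & \{1,3,5,9,15\} & 2\\ \hline
24 & (1,2,21) & \{1,5,7,13\} & 8\\
   & (1,1,22) & \{1,5,7,11\} & 2\\
   & (3,3,18) & \{1,11,17,19\} & 2\\
   & (6,6,12) & \{1,5,13,17\} & 2\\
   & (8,8,8) & \{1,7,13,19\} & 2
\end{array}
\]
For each $D$ the sizes add up to $2^{\varphi(D)/2}$. It remains to see that orbits of
equal size are distinct. An orbit of size two consists of a subgroup and its complement,
and the subgroups listed are distinct. For $D=22$, arrange the units cyclically as powers
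of $7$:
\[ 1,\ 7,\ 5,\ 13,\ 3,\ 21,\ 15,\ 17,\ 9,\ 19 . \]
The first three sets break into runs of consecutive elements of lengths $(5)$, $(3,1,1)$
and $(2,2,1)$ respectively. These lengths are invariants of the orbit.

Finally, for $D=14,18,30$, reduction identifies $(\Zz/D)^*$ with $(\Zz/(D/2))^*$, and
doubling a triple for $D/2$ preserves its type. So (B) holds in these cases too. This
proves Proposition \ref{good}. \qed

\section{Zero-cycles and Hodge classes: the main theorems}\label{cycles}

\subsection{Reduction to characters}
In this subsection $X,G,H$ are as in \eqref{setting}, of degree $D$. We do not assume that
$D$ is good. Let $\chi=(\chi_1,\dots,\chi_m)$ be a character of $G$. Call it
\emph{essential} if it is nontrivial, and each $\chi_j$ is trivial or admissible. In this
case put
\[ P_\chi=\bigotimes_{\chi_j\neq0}M(\chi_j)\in\PP . \]
By Lemma \ref{inadmissible},
\begin{equation}\label{decomposition}
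M(X)^\chi\simeq P_\chi\otimes\bigotimes_{\chi_j=0}M(\Pp^{n_j}) .
\end{equation}
The trivial character contributes $M(\prod\Pp^{n_j})$, and the other characters contribute
zero.

\begin{lem}\label{forms}
Assume $H^i(X_H,\Oo)=0$ for all $i\geq1$. If $\chi$ is essential and trivial on $H$, then
$w(P_\chi)\geq1$.
\end{lem}

\begin{proof}
The cohomology of $P_\chi$ lies in degree $n=\sum_{\chi_j\neq0}n_j\geq1$, and
$w(P_\chi)\geq 0$. Suppose $w(P_\chi)(t)=0$. Then $X$ has a nonzero holomorphic $n$-form
of character $\chi^t$. Its complex conjugate is a nonzero element of $H^n(X,\Oo)^H$. But
quotient singularities are rational, so this space is $H^n(X_H,\Oo)$; a contradiction.
\end{proof}

Write $A_0$ for the group of zero-cycle classes of degree zero.

\begin{lem}\label{descent}
Let $K\supseteq\Cc$ be a field, and $N\geq1$. Assume $N$ kills $\CH_0(M(X)^\chi_K)$ for
every essential $\chi$ that is trivial on $H$. Then $N$ kills
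$A_0((X_H)_K)\otimes\Zz_{(\ell)}$.
\end{lem}

\begin{proof}
Resolve the graph of $X\dashrightarrow X_H$ equivariantly. We obtain an $H$-equivariant
birational morphism $X'\to X$ of smooth projective varieties, and an $H$-invariant
morphism $\pi:X'\to X_H$ of degree $|H|$. By the birational invariance of $\CH_0$
\cite[Example 16.1.11]{Fu}, we may identify $A_0(X'_K)$ with $A_0(X_K)$. Since
$\pi_*\pi^*=|H|$ is a unit of $\Lambda$, the map
\[ \pi_*:A_0(X_K)\otimes\Lambda\to A_0((X_H)_K)\otimes\Lambda \]
is surjective.

Decompose the source according to the characters of $G$. The invariant part is
$A_0(\prod\Pp^{n_j}_K)\otimes\Lambda=0$. The part belonging to a character nontrivial on
$H$ is killed by $\pi_*$. The remaining parts are zero, or are killed by $N$ by
assumption. So $N$ kills the target. Finally, $\Lambda$ is free over $\Zz_{(\ell)}$.
\end{proof}

\begin{remark}\label{local}
Suppose the conclusion of Lemma \ref{descent} holds for $K=\Cc(X_H)$ and every prime
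$\ell\nmid D$, with the same $N$. Let $x\in X_H(\Cc)$. Then $N(\delta-x)$ vanishes at
every maximal ideal of $\Zz[1/D]$. So $\Tor^{\Zz[1/D]}(X_H)$ divides $N$.
\end{remark}

\subsection{Good degrees}

\begin{proof}[Proof of Theorem \ref{main}]
If $d\mid D$, raising the coordinates to the power $D/d$ presents $F_{d,n}$ as the
quotient of $F_{D,n}$ by the kernel of $G_{D,n}\to G_{d,n}$. So every variety $X_H$ of
degree $d$ also occurs in degree $D$.

Each $d\geq2$ with $\varphi(d)\leq8$ divides an integer $D$ of Proposition \ref{good}
having the same prime factors. Take $D=16$ for $d=2,4,8$; $D=9$ for $d=3$; $D=24$ for
$d=6,12$; $D=20$ for $d=10$; and $D=d$ otherwise. For $d=11,22$ take $D=22$.

It therefore suffices to prove Conjecture \ref{conj} in a good degree $D$. Assume that
$H^i(X_H,\Oo)=0$ for all $i\geq1$, and let $\ell\nmid D$. Let $\chi$ be essential and
trivial on $H$. By Lemma \ref{forms} and Proposition \ref{structure}, $P_\chi$ is
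divisible. By \eqref{decomposition}, so is $M(X)^\chi$. Hence Lemma \ref{descent} applies
with $N=1$, and we conclude by Remark \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hodge}]
Choose $D$ as above. The degree of the covering $\prod F_{D,n_j}\to X$ is a unit of
$\Zz[1/d]$. Pulling back and pushing forward, we may assume $d=D$.

Fix $\ell\nmid D$. By \eqref{decomposition}, $M(X)$ is a direct sum of elements of $\PP$.
The $\Lambda$-module spanned by the Hodge classes of degree $2p$ decomposes accordingly.
A summand $P$ has cohomology of rank one over $\Lambda$, so it contributes only if $w(P)$
is the constant $p$. Then $P\simeq\LL^p$ by Proposition \ref{structure}, and its
cohomology is generated by the class of a cycle with coefficients in $\Lambda$. Thus the
group of Hodge classes modulo algebraic classes vanishes after tensoring with $\Lambda$,
and hence with $\Zz_{(\ell)}$. This holds for every $\ell\nmid d$.
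\end{proof}

\subsection{A uniform bound}

\begin{proof}[Proof of Theorem \ref{uniform}]
By Theorem \ref{main} we may assume $d=D\geq3$. For a set $S$ of admissible triples, let
$J_S$ be the tensor product of the corresponding curve motives. Call $S$ \emph{covering}
if $w(J_S)\geq1$. The motive $J_S$ is defined with coefficients in
$\Lambda_0=\Zz[1/D,\zeta]$.

\smallskip\noindent
\textbf{Claim.} Let $S$ be covering. For some $N_S\geq1$, multiplication by $N_S$ on $J_S$
factors through a divisible motive, with coefficients in $\Lambda_0$.

\smallskip
To see this, work first with coefficients in $E$. By Lemma \ref{sum}, $w(J_S)-1$ is a sum
of CM types $w_1,\dots,w_k$. Each CM type of $E$ is that of an abelian variety with
complex multiplication by $E$. So there are such abelian varieties $B_i$, and summands
$Q_i$ of $M(B_i)$, whose cohomology is a line over $E$ of weight one and type $w_i$. Let
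$Q=\LL\otimes Q_1\otimes\dots\otimes Q_k$.

The Hodge structures of $J_S$ and $Q$ are lines over $E$ of the same type, hence are
isomorphic. The Jacobian of a Fermat curve is of CM type, so both motives are summands of
motives of CM abelian varieties. By our hypothesis there are morphisms $\alpha:J_S\to Q$
and $\beta:Q\to J_S$ that are mutually inverse on cohomology. By Kimura \cite{Ki}, a
homologically trivial endomorphism of a summand of the motive of a product of curves is
nilpotent. So $\beta\alpha$ is invertible, and the identity of $J_S$ factors through
$\LL\otimes M(\prod B_i)$. Clearing denominators, and multiplying once more to kill
torsion in the Chow group, we obtain the Claim.

\smallskip
There are only finitely many sets $S$. Let $N(D)$ be the product of the $N_S$, over the
covering ones. It does not depend on $\ell$, $X$ or $H$.

Assume now that $H^i(X_H,\Oo)=0$ for all $i\geq1$. Let $\ell\nmid D$, and let $\chi$ be
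essential and trivial on $H$. By Corollary \ref{product}(1),
\[ P_\chi\simeq\LL^c\otimes J_1\otimes\dots\otimes J_k \]
with $c\geq0$ and curve motives $J_i$. If $c\geq1$, then $M(X)^\chi$ is divisible. If
$c=0$, then by Lemma \ref{forms} the set $S$ of triples occurring in this product is
covering, and $M(X)^\chi$ is the tensor product of $J_S$ with an effective motive. In both
cases multiplication by $N(D)$ on $M(X)^\chi$ factors through a divisible motive. The
theorem follows from Lemma \ref{descent} and Remark \ref{local}.
\end{proof}

\begin{remark}
There are $2^{\varphi(D)/2}$ CM types, and fewer than $D^2$ admissible triples. So only
finitely many $D$ are good, and Proposition \ref{structure} cannot give Conjecture
\ref{conj} in general. A gap appears already for $D=11$. By \eqref{type}, the type of
$M(2,3,3,4,10)$ takes only the values $1$ and $2$. For $\ell\neq2,11$ this motive is
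divisible, since $22$ is good.
\end{remark}

\begin{question}
Let $D=11$ and $\ell=2$. Is $M(2,3,3,4,10)$ divisible?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ab} S. Abdulali, \emph{Hodge structures of CM-type}, J. Ramanujan Math. Soc.
\textbf{20} (2005), 155--162.

\bibitem{An} G. W. Anderson, \emph{Cyclotomy and an extension of the Taniyama group},
Compositio Math. \textbf{57} (1986), 153--217.

\bibitem{AS} N. Aoki and T. Shioda, \emph{Generators of the N\'eron--Severi group of a
Fermat surface}, in: Arithmetic and Geometry I, Progr. Math. \textbf{35}, Birkh\"auser,
1983, 1--12.

\bibitem{BS} S. Bloch and V. Srinivas, \emph{Remarks on correspondences and algebraic
cycles}, Amer. J. Math. \textbf{105} (1983), 1235--1253.

\bibitem{FL} E. Fiammengo and M. L\"uders, \emph{Stably $\Aa^1$-connected varieties that
are not $\Aa^1$-connected}, arXiv:2612.25123.

\bibitem{Fu} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

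\bibitem{Ha} F. Hazama, \emph{On the general Hodge conjecture for abelian varieties of
CM-type}, Publ. Res. Inst. Math. Sci. \textbf{39} (2003), 625--655.

\bibitem{IM} H. Inose and M. Mizukami, \emph{Rational equivalence of $0$-cycles on some
surfaces of general type with $p_g=0$}, Math. Ann. \textbf{244} (1979), 205--217.

\bibitem{Ki} S.-I. Kimura, \emph{Chow groups are finite dimensional, in some sense},
Math. Ann. \textbf{331} (2005), 173--201.

\bibitem{MN} W. Meyer and W. Neutsch, \emph{Fermatquadrupel}, Math. Ann. \textbf{256}
(1981), 51--62.

\bibitem{OAI} OpenAI, \emph{Milne's rationality conjecture for abelian varieties},
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{OY} N. Otsubo and T. Yamazaki, \emph{Motivic Gauss and Jacobi sums}, preprint,
2024.

\bibitem{Sc} C. Schoen, \emph{Cyclic covers of $\Pp^v$ branched along $v+2$ hyperplanes
and the generalized Hodge conjecture for certain abelian varieties}, in: Arithmetic of
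Complex Manifolds, Lecture Notes in Math. \textbf{1399}, Springer, 1989, 137--154.

\bibitem{Sh} T. Shioda, \emph{The Hodge conjecture for Fermat varieties}, Math. Ann.
\textbf{245} (1979), 175--184.

\bibitem{SK} T. Shioda and T. Katsura, \emph{On Fermat varieties}, T\^ohoku Math. J.
\textbf{31} (1979), 97--115.

\bibitem{V} V. Voevodsky, \emph{Triangulated categories of motives over a field}, in:
Cycles, Transfers, and Motivic Homology Theories, Ann. of Math. Stud. \textbf{143},
Princeton Univ. Press, 2000, 188--238.

\end{thebibliography}

\end{document}
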